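\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\LL}{\mathcal L}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\abar}{\bar a}
\newcommand{\bbar}{\bar b}
\newcommand{\cbar}{\bar c}

\title{Cellularity from mutual algebraicity, without stability theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Braunfeld and Laskowski proved that the cellular structures are exactly the countable structures that are $\omega$-categorical and mutually algebraic. We give a short proof from the definitions and the Ryll-Nardzewski theorem. The cells are read off from algebraic closure, and Neumann's separation lemma shows that they can be exchanged. No stability theory, quantifier elimination or reduction to a finite language is needed. We also give a direct proof of their theorem on elementary extensions of mutually algebraic non-cellular structures.
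\end{abstract}

\section{Introduction}

A countable structure is cellular (Definition~\ref{def:cell}) if, outside a finite set, it consists of finitely many infinite families of finite cells, and automorphisms can permute the cells of each family at will. The notion goes back to Schmerl \cite{Schmerl}. It arises in counting the countable structures of a given age \cite{MPW} and those bi-embeddable with a given structure \cite{BLsib}. Mutual algebraicity (Definition~\ref{def:ma}) is the weaker requirement that definable relations be boolean combinations of definable relations of bounded degree. Braunfeld and Laskowski \cite{BL} identified the difference between the two, and our aim is an elementary proof of their theorem.

\begin{theorem}[Theorem~\ref{thm:main}]\label{intro:main}
For a countable structure in a countable language, cellularity is equivalent to the conjunction of mutual algebraicity and $\omega$-categoricity.
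\end{theorem}

The difficulty is that each definable relation has its own decomposition into relations of bounded degree, with its own parameters, while one partition into cells must serve them all. The proof in \cite{BL} first treats finite languages, using a quantifier elimination and the weak minimality and triviality of mutually algebraic theories \cite{MA}. It reaches the general case through Lachlan's theorem that superstable $\omega$-categorical theories are $\omega$-stable \cite{Lach}, followed by a finite language theorem from geometric stability theory \cite[Chapter~3]{Pillay}. Its converse direction uses the preservation of mutual algebraicity under reducts, itself a theorem (see \cite[Section~7]{LT}). The closest earlier result is Schmerl's description of cellular structures as the $\omega$-categorical, $\omega$-stable structures of Morley rank at most one in which algebraic closure commutes with unions \cite{Schmerl}. With \cite{MA} and \cite{Lach}, this offers a second route, again through stability theory.

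Here we find the cells first, and only then decide which relations to look at. In Section~2, one application of Neumann's lemma shows that the sets $\acl(a)\setminus\acl(\emptyset)$ partition the non-algebraic elements into classes of bounded size. In Section~3, we note that permutations moving a bounded number of points fall into finitely many conjugacy classes under $\Aut(M)$. So finitely many relations suffice to test whether an exchange of two classes is an automorphism, and a second application of Neumann's lemma carries out the test. Neither step needs the relations of bounded degree to be definable, and this lets us deduce the converse as well.

The section ends with a direct proof of the other principal result of \cite{BL}.

\begin{theorem}[Theorem~\ref{thm:ext}]\label{intro:ext}
Every countable, mutually algebraic, non-cellular structure $M$ in a finite relational language has an elementary extension consisting of $M$ and infinitely many new MA-connected components, all infinite and all isomorphic over $M$.
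\end{theorem}

Several ingredients are borrowed. The graph attached to a family of mutually algebraic relations, and the gluing of maps along its components, come from \cite[Section~2]{BL} and \cite[Section~4]{MA}. The relations in the proof of Lemma~\ref{lem:grid} are essentially those of the grid-like structure of \cite{BL}. The conclusion of Proposition~\ref{prop:classes} is known from \cite{MA}, though we prove it differently. The count of conjugacy classes is a variant of the standard argument that types over finite sets have finite multiplicity in stable $\omega$-categorical theories.

The only result quoted in the proof of Theorem~\ref{intro:main} is the Ryll-Nardzewski theorem. Theorem~\ref{intro:ext} uses only compactness, saturated homogeneous extensions and the Tarski--Vaught test. All of these are in \cite{Hodges}.

\section{Mutual algebraicity and algebraic closure}

Languages are countable, and ``definable'' allows parameters. Finite structures satisfy both sides of Theorem~\ref{intro:main} under the usual conventions, so all structures will be infinite. We write $G=\Aut(M)$, and $G_A$ for the pointwise stabilizer of $A$. A tuple is sometimes identified with its set of entries.

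Let $\Theta$ be a set of relations on $M$. A \emph{boolean combination of $\Theta$} is a relation defined in $(M,\Theta)$ by a quantifier-free formula without parameters. When $\Theta$ is finite, $R$ is such a combination exactly when tuples satisfying the same atomic formulas of $(M,\Theta)$ agree on $R$.

\begin{definition}\label{def:ma}
A relation $\theta\subseteq M^r$ is \emph{mutually algebraic} if there is a uniform finite bound on the number of tuples of $\theta$ in which an element of $M$ can occur. The structure $M$ is \emph{mutually algebraic} if each definable relation is a boolean combination of definable mutually algebraic relations.

We call $M$ \emph{weakly mutually algebraic} if each $\emptyset$-definable relation is a boolean combination of mutually algebraic relations, definable or not.
\end{definition}

Unary relations and equality are mutually algebraic. The weak notion is only a device for handling both directions of the theorem together.

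\subsection{Adjacency}

Fix a finite set $\Theta$ of mutually algebraic relations on $M$. Two elements are \emph{adjacent} if they are equal or occur together in a tuple of some $\theta\in\Theta$. Two sets are adjacent if an element of one is adjacent to an element of the other. A finite set is adjacent to only finitely many elements.

A \emph{$\Theta$-isomorphism} is an isomorphism between substructures of $(M,\Theta)$. Subsets of bounded size have only finitely many $\Theta$-isomorphism types.

\begin{lemma}\label{lem:glue}
Let $f_t\colon A_t\to B_t$ $(t\in I)$ be $\Theta$-isomorphisms, where the $A_t$ are pairwise non-adjacent and so are the $B_t$. Then $f=\bigcup_t f_t$ is a $\Theta$-isomorphism. In particular, $R(\abar)\Leftrightarrow R(f\abar)$ for every boolean combination $R$ of $\Theta$ and every $\abar$ from the domain of $f$.
\end{lemma}

\begin{proof}
Non-adjacent sets are disjoint, so $f$ is a bijection. A tuple from $\bigcup_t A_t$ that belongs to some $\theta\in\Theta$ lies within one $A_t$, and likewise for the $B_t$.
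\end{proof}

\subsection{Algebraic closure in the $\omega$-categorical case}

\begin{fact}[Ryll-Nardzewski; see {\cite[Section~7.3]{Hodges}}]\label{fact:RN}
A countable structure $M$ is $\omega$-categorical if and only if $G$ has finitely many orbits on $M^r$ for every $r$. In that case, for each finite $A\subseteq M$:
\begin{enumerate}
\item $G_A$ has finitely many orbits on every $M^r$;
\item the $A$-definable relations are the $G_A$-invariant ones;
\item $\acl(A)$ is the union of the finite orbits of $G_A$ on $M$, and is finite.
\end{enumerate}
\end{fact}

The first part of the next lemma is Neumann's separation lemma \cite{Neumann}. We include its usual proof (compare \cite[Chapter~6]{Cameron}).

\begin{lemma}\label{lem:sep}
\leavevmode
\begin{enumerate}
\item Let $H$ be a permutation group, and let $B,F$ be finite sets of points. If every point of $B$ has an infinite orbit, then $gB\cap F=\emptyset$ for some $g\in H$.
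\item Let $M$ be countable and $\omega$-categorical, and let $\Theta$ be a finite set of mutually algebraic relations. For every finite $A\subseteq M$ and every tuple $\abar$, there is $g\in G_A$ such that all entries of $g\abar$ adjacent to $A$ lie in $\acl(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Induct on $|B|$, for all $F$ at once. Fix $b\in B$ and $e\in Hb\setminus F$. For each $c\in Hb\cap F$, choose $g_c\in H$ with $g_ce=c$. By induction, some $h\in H$ moves $B\setminus\{b\}$ off $F\cup\bigcup_c g_cF$. If $hb\notin F$, take $g=h$. If $hb=c\in F$, take $g=g_c^{-1}h$.

(2) Apply (1) to $G_A$, with $B=\abar\setminus\acl(A)$ and $F$ the set of elements adjacent to $A$. The other entries of $\abar$ stay in $\acl(A)$.
\end{proof}

\begin{proposition}\label{prop:classes}
Let $M$ be countable, $\omega$-categorical and weakly mutually algebraic. Put $Z=\acl(\emptyset)$, and $[a]=\acl(a)\setminus Z$ for $a\notin Z$. The sets $[a]$ partition $M\setminus Z$, are permuted by $G$, and have bounded finite size. Moreover, for finite $A\subseteq M$,
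\[
\acl(A)=Z\cup\bigcup_{a\in A\setminus Z}[a].
\]
\end{proposition}

\begin{proof}
Everything follows from one statement.

\begin{claim}
If $b\in\acl(\abar)\setminus Z$, then some entry of $\abar$ lies in $[b]$.
\end{claim}

Let $R$ be the $G$-orbit of $b\abar$. It is $\emptyset$-definable, so it is a boolean combination of a finite set $\Theta$ of mutually algebraic relations. The Claim is invariant under $G$, so we may replace $b\abar$ by any member of $R$.

Only finitely many elements are adjacent to $Z$ or have a $\Theta$-isomorphism type that occurs finitely often. The orbit of $b$ is infinite, so we may assume $b$ is not one of them. By Lemma~\ref{lem:sep}(2) with $A=\{b\}$, we may also assume that every entry of $\abar$ adjacent to $b$ lies in $\acl(b)$. Such an entry is outside $Z$, so it is enough to show that there is one.

Suppose not. Infinitely many $b'$ have the $\Theta$-isomorphism type of $b$ and are not adjacent to $\abar$. For each of them, Lemma~\ref{lem:glue} applied to $b\mapsto b'$ and the identity on $\abar$ gives $b'\abar\in R$. Thus the $G_{\abar}$-orbit of $b$ is infinite, contrary to $b\in\acl(\abar)$. This proves the Claim.

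The relation $b\in\acl(a)$ is reflexive and transitive. The Claim for a single element $a$ shows that it is symmetric on $M\setminus Z$, so the sets $[a]$ form a partition. Given this symmetry, the Claim in general yields the formula for $\acl(A)$. Finally, each $[a]$ is finite, $g[a]=[ga]$ for $g\in G$, and $G$ has finitely many orbits on $M$, so the sizes are bounded.
\end{proof}

We refer to the sets $[a]$ as the \emph{classes} of $M$.

\section{Cellularity}

\begin{definition}\label{def:cell}
A \emph{cellular partition} of $M$ is a partition into a finite set $K$ and non-empty finite \emph{cells}, enumerated without repetition as tuples $\cbar_{i,j}$ $(i<n,\ j\in\omega)$, such that:
\begin{enumerate}
\item the length of $\cbar_{i,j}$ depends only on $i$;
\item for each $i<n$ and each permutation $\sigma$ of $\omega$, the map that sends every $\cbar_{i,j}$ to $\cbar_{i,\sigma(j)}$ entry by entry, and fixes all other points, is an automorphism.
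\end{enumerate}
We call $i$ the \emph{kind} of the cell $\cbar_{i,j}$. A structure is \emph{cellular} if it has a cellular partition.
\end{definition}

The definition in \cite{BL} also asks that cells of the same kind be isomorphic over $K$, which follows from (2). Note that moving finitely many cells into $K$ and reindexing gives another cellular partition.

\begin{lemma}\label{lem:grid}
Every cellular structure is $\omega$-categorical and weakly mutually algebraic.
\end{lemma}

\begin{proof}
Let $\Theta$ consist of the singletons from $K$, the sets $\{\ell\text{-th entry of }\cbar_{i,j}:j\in\omega\}$ for all $i$ and $\ell$, and the binary relation of lying in one cell. These finitely many relations are mutually algebraic.

Suppose $\abar$ and $\bbar$ satisfy the same atomic formulas of $(M,\Theta)$. Then $\abar\mapsto\bbar$ fixes the entries in $K$, preserves positions within cells, and induces a finite partial injection on the cells of each kind. Extend these injections to permutations. Definition~\ref{def:cell}(2) now gives an automorphism taking $\abar$ to $\bbar$. Hence $G$ has finitely many orbits on each $M^r$, and every $\emptyset$-definable relation is a boolean combination of $\Theta$.
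\end{proof}

The next proposition is the main step.

\begin{proposition}\label{prop:cell}
If $M$ is countable, $\omega$-categorical and weakly mutually algebraic, then $M$ has a cellular partition in which every cell is a class.
\end{proposition}

\begin{proof}
Let $k$ bound the size of the classes. A permutation $\pi$ of $M$ moving at most $2k$ points is determined by a tuple $(\abar,\pi\abar)$, where $\abar$ lists the points moved. By Fact~\ref{fact:RN}, there are only finitely many such permutations up to conjugation by $G$. For each representative that is not an automorphism, choose a $\emptyset$-definable relation that it fails to preserve. Its conjugates fail to preserve that relation too. We obtain a finite set $\Delta$ of $\emptyset$-definable relations such that
\begin{equation}\label{eq:test}
\text{a permutation that moves at most $2k$ points and preserves each $R\in\Delta$ lies in $G$.}\tag{$*$}
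\end{equation}
Choose a finite set $\Theta$ of mutually algebraic relations such that each $R\in\Delta$ is a boolean combination of $\Theta$.

The classes have finitely many $\Theta$-isomorphism types. Let $K$ be the union of $Z=\acl(\emptyset)$, the classes adjacent to $Z$, and the classes whose type occurs only finitely often. Then $K$ is finite. Enumerate the remaining classes as $\cbar_{i,j}$ $(i<n,\ j\in\omega)$, so that each map $\cbar_{i,j}\mapsto\cbar_{i,j'}$ is a $\Theta$-isomorphism. Fix $i$. For $j\ne j'$, let $\tau_{j,j'}$ exchange $\cbar_{i,j}$ with $\cbar_{i,j'}$ entry by entry and fix all other points.

\begin{claim}
If $\cbar_{i,j}$ and $\cbar_{i,j'}$ are not adjacent, then $\tau=\tau_{j,j'}$ is an automorphism.
\end{claim}

By \eqref{eq:test}, it is enough to show $R(\abar)\Leftrightarrow R(\tau\abar)$ for all $R\in\Delta$ and all $\abar$. Put $A=\cbar_{i,j}\cup\cbar_{i,j'}$, and choose $g\in G_A$ for $\abar$ as in Lemma~\ref{lem:sep}(2). By Proposition~\ref{prop:classes} we have $\acl(A)=Z\cup A$, and $Z$ is not adjacent to $A$. So the three sets $\cbar_{i,j}$, $\cbar_{i,j'}$ and $g\abar\setminus A$ are pairwise non-adjacent, and Lemma~\ref{lem:glue} applies to the restriction of $\tau$ to their union. Also $g$ and $\tau$ commute, as they move disjoint sets of points. Therefore
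\[
R(\abar)\iff R(g\abar)\iff R(\tau g\abar)\iff R(g\tau\abar)\iff R(\tau\abar),
\]
which proves the Claim.

Given any $j\neq j'$, choose $\cbar_{i,m}$ adjacent to neither $\cbar_{i,j}$ nor $\cbar_{i,j'}$. Then $\tau_{j,j'}=\tau_{j,m}\tau_{j',m}\tau_{j,m}$ is an automorphism by the Claim. Each map in Definition~\ref{def:cell}(2) agrees on any given finite set with a product of such exchanges, so it too is an automorphism.
\end{proof}

For the converse, we need mutually algebraic relations that are definable. Those in Lemma~\ref{lem:grid} need not be, as one sees by partitioning a pure set into pairs. Using classes as cells removes this problem.

\begin{lemma}\label{lem:converse}
Every cellular structure is mutually algebraic.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:grid} and Proposition~\ref{prop:cell}, $M$ is $\omega$-categorical and has a cellular partition whose cells are classes. Let $R\subseteq M^r$ be definable. After enlarging $K$, we may assume $R$ is $K$-definable. Let $D$ be the union of $K$ and the cells $\cbar_{i,j}$ with $j<r$. Let $\Theta$ consist of
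\begin{itemize}
\item the singletons from $D$;
\item the binary relation of lying in one class;
\item the $G_D$-orbits of those tuples of length at most $r$ that lie within one class.
\end{itemize}
By Fact~\ref{fact:RN}, this is a finite set of $D$-definable relations. They are mutually algebraic, since $G$ permutes the classes and these have bounded size. To see that $R$ is a boolean combination of $\Theta$, it suffices to show that $r$-tuples $\abar,\bbar$ satisfying the same atomic formulas of $(M,\Theta)$ lie in the same $G_K$-orbit.

The two tuples have the same entries from $D$, in the same positions. Group the other entries of $\abar$ by cell, obtaining subtuples $\abar_1,\dots,\abar_s$ in distinct cells $C_1,\dots,C_s$ outside $D$. The corresponding subtuples $\bbar_1,\dots,\bbar_s$ lie in distinct cells $C'_1,\dots,C'_s$ outside $D$, and there are $g_t\in G_D$ with $g_t\abar_t=\bbar_t$. As cells are classes, $g_tC_t=C'_t$.

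At most $r-s$ entries of $\abar$ lie in $D$, and $D$ contains $r$ cells of each kind. So we can choose distinct cells $P_1,\dots,P_s\subseteq D$, disjoint from $\abar$ and hence from $\bbar$, with $P_t$ of the same kind as $C_t$. Let $\tau_t\in G_K$ exchange $C_t$ with $P_t$ and fix all other points. Then $\tau'_t=g_t\tau_tg_t^{-1}\in G_K$ exchanges $C'_t$ with $P_t$ and fixes all other points. Since $\tau_t\abar_t$ lies in $D$, we have $\tau'_t\bbar_t=g_t\tau_t\abar_t=\tau_t\abar_t$. Hence $\tau_1\cdots\tau_s\abar=\tau'_1\cdots\tau'_s\bbar$, as required.
\end{proof}

\begin{theorem}\label{thm:main}
For a countable structure $M$ in a countable language, these conditions are equivalent:
\begin{enumerate}
\item $M$ is cellular;
\item $M$ is $\omega$-categorical and mutually algebraic;
\item $M$ is $\omega$-categorical and weakly mutually algebraic.
\end{enumerate}
\end{theorem}

\begin{proof}
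Lemmas~\ref{lem:grid} and~\ref{lem:converse} give $(1)\Rightarrow(2)$. The implication $(2)\Rightarrow(3)$ is trivial, and $(3)\Rightarrow(1)$ is Proposition~\ref{prop:cell}.
\end{proof}

We turn to elementary extensions, where only Lemma~\ref{lem:glue} is needed. Let $M$ be mutually algebraic in a finite relational language $\LL$. Fix any finite set $\Theta$ of formulas with parameters from $M$, defining mutually algebraic relations, such that each relation of $\LL$ is a boolean combination of $\Theta$. These properties of $\Theta$ persist in every $N\succeq M$. The \emph{MA-connected components} of $N$, or just its \emph{components}, are the connected components of the adjacency graph. When the formulas in $\Theta$ are quantifier-free, these are the components used in \cite{BL}. By Lemma~\ref{lem:glue},
\begin{equation}\label{eq:comp}
\begin{gathered}
\text{a permutation of $N$ that maps each component $\Theta$-isomorphically}\\
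\text{onto a component is an automorphism of $N$.}
\end{gathered}\tag{$**$}
\end{equation}

\begin{theorem}\label{thm:ext}
With $\LL$, $M$ and $\Theta$ as above, suppose $M$ is countable and not cellular. Then some $M^*\succ M$ is the disjoint union of $M$ and infinite components $C_0,C_1,\dots$ that are pairwise isomorphic over $M$.
\end{theorem}

\begin{proof}
Suppose first that the components of $M$ had bounded finite size. They would then have finitely many $\Theta$-isomorphism types, and putting those of finitely occurring type into $K$ would give a cellular partition by \eqref{eq:comp}. So for every $m$, the set $X_m$ of elements whose component has at least $m$ elements is infinite. It is definable, since $x\in X_m$ exactly when at least $m$ elements lie within distance $m$ of $x$. The $X_m$ decrease, so some non-algebraic type $p\in S_1(M)$ contains all their defining formulas.

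Let $N\succ M$ be $\aleph_1$-saturated and strongly $\aleph_1$-homogeneous. Its components are countable and are permuted by $\Aut(N/M)$. The elements adjacent to a point of $M$ form a finite $M$-definable set, so $M$ is a union of components of $N$. By saturation, $p$ has uncountably many realizations, so we can choose distinct components $C_0,C_1,\dots$ that each contain one. They are infinite and disjoint from $M$, and by homogeneity they are conjugate under $\Aut(N/M)$. Put $M^*=M\cup\bigcup_iC_i$. It remains to show $M^*\preceq N$, since then $M\prec M^*$ and the $C_i$ are components of $M^*$.

If the Tarski--Vaught test fails, there are $\abar$ from $M^*$ and a formula $\varphi(x,\abar)$ that is satisfied in $N$ by some $b$ but by no element of $M^*$. As $b\notin M$, every formula in $\tp(b/M)$ has infinitely many solutions in $M$, and all of them satisfy $\neg\varphi(x,\abar)$. By saturation, some $b'$ outside the countable set $M^*$ realizes $\tp(b/M)\cup\{\neg\varphi(x,\abar)\}$. Choose $g\in\Aut(N/M)$ with $gb=b'$, and let $C$ be the component of $b$. Both $C$ and $gC$ are disjoint from $M^*$. Define $\pi$ to be $g$ on $C$, to be $g^{-1}$ on $gC$ if $gC\neq C$, and to be the identity elsewhere. By \eqref{eq:comp}, $\pi$ is an automorphism of $N$. It fixes $\abar$ and sends $b$ to $b'$, a contradiction.
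\end{proof}

\begin{thebibliography}{99}

\bibitem{BL} S.~Braunfeld and M.~C.~Laskowski, Mutual algebraicity and cellularity, \emph{Arch. Math. Logic} 61 (2022), 841--857. arXiv:1911.06303.

\bibitem{BLsib} S.~Braunfeld and M.~C.~Laskowski, Counting siblings in universal theories, arXiv:1910.11230.

\bibitem{Cameron} P.~J.~Cameron, \emph{Permutation Groups}, Cambridge University Press, 1999.

\bibitem{Hodges} W.~Hodges, \emph{Model Theory}, Cambridge University Press, 1993.

\bibitem{Lach} A.~H.~Lachlan, Two conjectures regarding the stability of $\omega$-categorical theories, \emph{Fund. Math.} 81 (1974), 133--145.

\bibitem{MA} M.~C.~Laskowski, Mutually algebraic structures and expansions by predicates, \emph{J. Symbolic Logic} 78 (2013), 185--194. arXiv:1206.6023.

\bibitem{LT} M.~C.~Laskowski and C.~A.~Terry, Uniformly bounded arrays and mutually algebraic structures, arXiv:1803.10054.

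\bibitem{MPW} H.~D.~Macpherson, M.~Pouzet and R.~E.~Woodrow, Countable structures of given age, \emph{J. Symbolic Logic} 57 (1992), 992--1010.

\bibitem{Neumann} P.~M.~Neumann, The structure of finitary permutation groups, \emph{Arch. Math.} 27 (1976), 3--17.

\bibitem{Pillay} A.~Pillay, \emph{Geometric Stability Theory}, Oxford University Press, 1996.

\bibitem{Schmerl} J.~H.~Schmerl, Coinductive $\aleph_0$-categorical theories, \emph{J. Symbolic Logic} 55 (1990), 1130--1137.

\end{thebibliography}

\end{document}
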